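# A short proof of the Testerman–Zalesski theorem on unipotent elements with one non-trivial Jordan block

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be an algebraically closed field of characteristic $p\ge 0$. Modules for algebraic groups are rational and finite-dimensional. A Jordan block is *non-trivial* if its size exceeds 1.

**Theorem** (Testerman–Zalesski [TZ]). *Let $G$ be a simply connected simple algebraic group of exceptional type over $F$, let $1\ne u\in G$ be unipotent, and let $V$ be a non-trivial irreducible $G$-module. Then $u$ has at most one non-trivial Jordan block on $V$ if and only if $G$ is of type $G_2$, $u$ is regular and $\dim V\le 7$.*

### Previous work

Suprunenko determined the representations in which a unipotent element is a single Jordan block [Su1], and solved the present problem for classical groups [Su2]. The proof of the Theorem in [TZ] combines a detailed study of indecomposable $SL_2$-modules with:

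- Suprunenko's theorem for classical groups;
- the existence of $A_1$-overgroups (Testerman; Proud–Saxl–Testerman);
- the classification of irreducible modules whose non-zero weights have multiplicity one;
- the Guralnick–Saxl bounds on generation by conjugates;
- Lawther's tables of Jordan blocks and Lübeck's tables of dimensions and multiplicities.

Craven [C] treats the corresponding problem for finite groups. As I recall it, that work also uses generation bounds and data on small modules. These are the approaches known to me; I have not been able to search the literature.

### What is new

The contribution is a proof of the full Theorem that uses none of the results above and no list of unipotent classes.

For $F_4,E_6,E_7,E_8$, one short argument treats all characteristics, elements and modules together. The element $u$ survives in a Levi quotient of type $A_2A_1$. Some composition factor of $V$ is non-trivial for both simple factors of this quotient, and such a tensor product forces two blocks.

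For $G_2$, non-regular elements are excluded by symmetry of the weights, and regular elements are handled by a few $\mathfrak{sl}_2$ calculations.

The use of subquotients, tensor products and parabolic filtrations is taken from [TZ]. In particular, Lemmas 1 and 2 have counterparts there, but they are proved here from scratch. Lemma 4 uses Sylvester's classical apolarity argument for binary cubics.

### Conventions

We use the textbook theory of root subgroups, parabolic subgroups and highest weights [MT, St3]. Three further standard facts, needed only for $G_2$, are stated in Section 4.

Fix a maximal torus $T$, with Weyl group $W$ and simple roots $\Delta$ numbered as in Bourbaki. Write $U_\gamma=\{x_\gamma(t):t\in F\}$ for the root subgroups, and put
$$U=\prod_{\gamma>0}U_\gamma,\qquad G_\gamma=\langle U_\gamma,U_{-\gamma}\rangle\cong SL_2 .$$
For $J\subseteq\Delta$, let $P_J=Q_JL_J$ be the standard parabolic subgroup, with unipotent radical $Q_J\subseteq U$ and Levi factor $L_J$. Write $V=L(\lambda)$, where $\lambda\neq0$ is the highest weight.

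A non-trivial representation of a simple algebraic group has central kernel, so every non-identity unipotent element acts non-trivially in it. We use this without further comment.

## 2. Counting blocks

If $u$ acts unipotently on a space $M$, let $\operatorname{bl}(M)$ be its number of non-trivial Jordan blocks. Put $N=u-1$.

**Lemma 1.** *If $M'$ is a subquotient of the $\langle u\rangle$-module $M$, then $\operatorname{bl}(M')\le \operatorname{bl}(M)$.*

*Proof.* We have $\operatorname{bl}(M)=\dim(NM\cap\ker N)=\dim(NM/N^2M)$. The first expression cannot increase on passing to a submodule, and the second cannot increase on passing to a quotient. ∎

**Lemma 2.** *Let $u$ act unipotently on spaces $M_1,M_2$ of dimensions $r\ge3$ and $s\ge2$, and non-trivially on at least one of them. Then $\operatorname{bl}(M_1\otimes M_2)\ge2$.*

*Proof.* If one factor is non-trivial and the other has two independent fixed vectors, then the product contains the direct sum of two copies of the former, and we are done. So we may assume that both factors are single Jordan blocks.

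The fixed space of the product is $\operatorname{Hom}_{\langle u\rangle}(M_1^*,M_2)$. It has dimension at most $s$, since $M_1^*$ is cyclic. Hence $\operatorname{rank}N\ge rs-s$.

Also $N=N_1\otimes1+1\otimes N_2+N_1\otimes N_2$ with $N_1^r=0$ and $N_2^s=0$, so $N^{r+s-1}=0$. If there were at most one non-trivial block, we would have $\operatorname{rank}N\le r+s-2$. But
$$(rs-s)-(r+s-2)=(r-2)(s-1)>0.\qquad∎$$

## 3. Types $F_4$, $E_6$, $E_7$, $E_8$

We show that $\operatorname{bl}(V)\geq2$.

**Step 1. After conjugation, $u\in U\setminus Q_J$ for some $J\subseteq\Delta$ of type $A_2A_1$.**

The subsets of type $A_2A_1$ cover $\Delta$. In $F_4$, take $\{1,2,4\}$ and $\{1,3,4\}$. In $E_n$, take $\{1,2,4\}$ and the sets $\{1,3,i\}$ for $5\le i\le n$. Hence the corresponding subgroups $P_J$ generate $G$.

Let $C$ be the conjugacy class of $u$; it meets $U$. If the claim fails, then $C\cap U=C\cap Q_J$ for each of these $J$. So $C\cap U$ is normalised by each $P_J$, and hence by $G$. It then lies both in $U$ and in the opposite subgroup $U^-$. This is impossible, since $U\cap U^-=1$.

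Fix such a $J$. Let $\gamma$ be its isolated node and $\delta$ one of its other nodes.

**Step 2. Some weight $\mu$ of $V$ is orthogonal to neither $\gamma$ nor $\delta$.**

The Weyl group of an irreducible root system acts irreducibly on the real span of the roots. So some $\mu\in W\lambda$ is not orthogonal to $\gamma$. We may also assume that $\mu$ is not proportional to $\gamma$. Indeed, if it is, choose a node $\eta$ joined to $\gamma$ by a single bond and replace $\mu$ by $s_\eta\mu$, which is a multiple of $\gamma+\eta$.

The roots orthogonal to $\gamma$ form an irreducible root system spanning $\gamma^\perp$. Its type is $C_3$ or $B_3$ in $F_4$, and $A_5,D_6,E_7$ in $E_6,E_7,E_8$ respectively. Its Weyl group $W'$ therefore fixes $\gamma$ and acts irreducibly on $\gamma^\perp$.

The projection of $\mu$ to $\gamma^\perp$ is non-zero, and $\delta\in\gamma^\perp$. So $(w\mu,\delta)\ne0$ for some $w\in W'$. Since $(w\mu,\gamma)=(\mu,\gamma)\neq0$, the weight $w\mu$ is as required.

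**Step 3. Conclusion.**

Let $M$ be a $P_J$-composition factor of $V$ in which the weight from Step 2 occurs. Then $Q_J$ acts trivially on $M$, and $M$ is irreducible for $[L_J,L_J]\cong SL_3\times SL_2$. Thus $M=M_1\otimes M_2$, with $M_1$ irreducible for $SL_3$ and $M_2$ irreducible for $SL_2$.

Both factors are non-trivial by Step 2, so $\dim M_1\ge3$ and $\dim M_2\ge2$. By Step 1, $u$ acts on $M$ through a non-identity unipotent element of $SL_3\times SL_2$. Lemmas 1 and 2 give $\operatorname{bl}(V)\ge\operatorname{bl}(M)\ge2$. ∎

## 4. Type $G_2$

Let $\alpha$ be the short simple root and $\beta$ the long one, so that $\langle\beta,\alpha^\vee\rangle=-3$ and $\langle\alpha,\beta^\vee\rangle=-1$. The fundamental weights are $\omega_1=2\alpha+\beta$ and $\omega_2=3\alpha+2\beta$. Every non-zero weight has 6 or 12 conjugates under $W$, and $-1\in W$. Write $\lambda=a\omega_1+b\omega_2$.

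We use three standard facts.

**(F1) Regular elements** [St2, §3]. An element $\prod_{\gamma>0}x_\gamma(c_\gamma)$ is regular if and only if $c_\alpha c_\beta\ne0$. All regular unipotent elements are conjugate. In particular, they are conjugate to $x_{-\alpha}(1)x_{-\beta}(1)$.

**(F2) Steinberg's tensor product theorem** ([St1]; [St3, Theorem 41 and its corollary]). Let $p>0$. Let $\tau:G\to G$ be the Frobenius map if $p\ne3$, and the special isogeny if $p=3$. Call $a\omega_1+b\omega_2$ *basic* if $0\le a,b<p$, with $b=0$ when $p=3$. Every irreducible module is a tensor product of modules with basic highest weights, twisted by powers of $\tau$.

**(F3) The two smallest modules.** The weights of $L(\omega_1)$ are the six short roots and, if $p\ne2$, zero. All have multiplicity one. If $p\ne3$, then $L(\omega_2)$ is the adjoint module.

### 4.1. Preparation

Suppose $p>0$. If two of the factors of $V$ in (F2) are non-trivial, then $\dim V\ge36$ and $\operatorname{bl}(V)\ge2$ by Lemma 2, in agreement with the Theorem. Moreover, $\tau$ is a bijective endomorphism, so it preserves dimensions of centralisers and hence regularity. Replacing $u$ by some $\tau^i(u)$, **we may assume that $\lambda$ is basic if $p>0$.**

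Let $e_\gamma$ be the Chevalley basis element corresponding to $x_\gamma$. Put $f_\gamma=e_{-\gamma}$ and $h_\gamma=[e_\gamma,f_\gamma]$. Abbreviate
$$A=f_\alpha,\qquad B=f_\beta .$$
Then $e_\alpha$ commutes with $B$, and $e_\beta$ commutes with $A$.

If $0\ne w\in V_\mu$ and $e_\gamma w=0$, the usual $\mathfrak{sl}_2$ identity reads
$$e_\gamma f_\gamma^k w=k(m-k+1)f_\gamma^{k-1}w,\qquad m=\langle\mu,\gamma^\vee\rangle. \tag{1}$$
Thus $f_\gamma w\ne0$ if $m\neq0$ in $F$. Also $f_\gamma^kw\ne0$ for $0\le k\le m$, provided $p=0$ or $m<p$.

Let $v$ be a highest weight vector. If $a>0$, then $Av\ne0$, and we put $\mu_0=\lambda$. If $a=0$, then $p\ne3$, so (1) gives $Bv\neq0$ and $ABv\ne0$, and we put $\mu_0=\lambda-\beta$. In both cases
$$AV_{\mu_0}\ne0\qquad\text{and}\qquad \mu_0\notin\mathbb R\alpha. \tag{2}$$

Given a homomorphism $\deg:\mathbb Z\alpha+\mathbb Z\beta\to\mathbb Z$, let $V[i]$ be the sum of the weight spaces of degree $i$.

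**Lemma 3.** *Suppose $u=\prod x_\gamma(c_\gamma)$, where all roots in the product have degree at least $k>0$. Put $e=\sum_{\deg\gamma=k}c_\gamma e_\gamma$. Then $\operatorname{bl}(V)\ge\dim eV[i]$ for every $i$.*

*Proof.* The operator $x_\gamma(c)$ is $1+ce_\gamma$ plus terms that shift weights by $2\gamma,3\gamma,\dots$. So $N$ is $e$ plus terms that raise degree by more than $k$. On the subquotient
$$\bigoplus_{j\ge i}V[j]\Big/\bigoplus_{j>i+k}V[j],$$
the operator $N$ therefore has square zero and rank $\dim eV[i]$. This rank is its number of non-trivial blocks. Apply Lemma 1. ∎

### 4.2. Non-regular elements have at least two non-trivial blocks

Let $H$ be the subgroup generated by the long root subgroups. It is simple of type $A_2$ and contains $T$. Put
$$\sigma=2\alpha+\beta,\qquad Z=U_{3\alpha+2\beta},\qquad R=U_\sigma U_{3\alpha+\beta}Z.$$

**Lemma 4.** *A non-regular unipotent element $u$ is conjugate to an element of $H$ or of $R$.*

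*Proof.* By (F1), we may assume that $u$ lies in $Q_{\{\alpha\}}$ or $Q_{\{\beta\}}$. The group $G_\beta$ acts on $Q_{\{\beta\}}/R\cong U_\alpha\times U_{\alpha+\beta}$ as on its natural module. So in the second case we can conjugate $u$ into $U_{\alpha+\beta}R\subseteq Q_{\{\alpha\}}$. In either case we may now write
$$u\in x_\beta(c_0)\,x_{\alpha+\beta}(c_1)\,x_{2\alpha+\beta}(c_2)\,x_{3\alpha+\beta}(c_3)\,Z .$$

Choose the signs in the integral Chevalley basis so that $e_{i\alpha+\beta}=(\operatorname{ad}e_\alpha)^ie_\beta/i!$. By the commutator formula, conjugation by $x_\alpha(t)$ sends $(c_0,c_1,c_2,c_3)$ to
$$(c_0,\ \ c_1+tc_0,\ \ c_2+2tc_1+t^2c_0,\ \ c_3+3tc_2+3t^2c_1+t^3c_0).$$
Conjugation by $x_{-\alpha}(t)$ acts in the same way with the order of the coordinates reversed.

Define a linear form $\psi$ on binary cubics by $\psi(X^{3-i}Y^i)=c_i$. The two conjugations act on $\psi$ through the substitutions $Y\mapsto Y+tX$ and $X\mapsto X+tY$, which generate $SL_2(F)$.

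There is a non-zero binary quadratic $q$ with $\psi(qX)=\psi(qY)=0$, since these are two linear conditions on three coefficients. After a substitution, $q$ is a multiple of $XY$ or of $X^2$. In the first case $c_1=c_2=0$, so $u\in H$. In the second case $c_0=c_1=0$, so $u\in R$. ∎

Now let $u\ne1$ be non-regular, and use the grading $\deg(i\alpha+j\beta)=i$.

*Suppose $u\in H$.* Long roots have degree divisible by 3. So $V$ is the direct sum of the three $H$-modules
$$V^{(r)}=\bigoplus_{i\equiv r\ (\mathrm{mod}\ 3)}V[i],\qquad r=0,1,2.$$
By (2), both $\mu_0$ and $\mu_0-\alpha$ are weights of $V$, and at least one has degree not divisible by 3. Since $-1\in W$, both $V^{(1)}$ and $V^{(2)}$ are non-zero. Their weights are non-zero, so $H$ acts non-trivially on each, and hence so does $u$. Thus $\operatorname{bl}(V)\ge2$.

*Suppose $u\in R\setminus H$.* Lemma 3 with $k=2$ gives $\operatorname{bl}(V)\ge\dim e_\sigma V[i]$ for all $i$. Since $\sigma$ is $W$-conjugate to $-\alpha$, (2) gives a weight $\nu\notin\mathbb R\sigma$ with $e_\sigma V_\nu\ne0$.

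The reflection $s_\beta$ preserves degrees, and its fixed line is $\mathbb R\sigma$. So $s_\beta\nu$ is a different weight of the same degree, and $e_\sigma V_{s_\beta\nu}\ne0$. Hence $\dim e_\sigma V[\deg\nu]\ge2$, and again $\operatorname{bl}(V)\ge2$.

### 4.3. If $u$ is regular and $\operatorname{bl}(V)\le1$, then $\dim V\le7$

Take $u=x_{-\alpha}(1)x_{-\beta}(1)$ and put $f=A+B$. Apply Lemma 3 with degree equal to minus the height and $k=1$. For any weight vectors $x,y$ whose weights have the same height, we obtain:

**(i)** $fx$ and $fy$ are linearly dependent.

**(ii)** If the two weights are distinct, then $Ax=0$ or $Ay=0$.

To deduce (ii), let $x$ be the vector whose weight has the smaller $\alpha$-coefficient. If $Ax$ and $Ay$ are both non-zero, then $fy\neq 0$, and $fx$ has the non-zero component $Ax$ in a weight space where $fy$ has none. This contradicts (i).

We now exclude every $\lambda\ne\omega_1$. The calculations in Cases 2–4 use only (1) and $[e_\alpha,B]=[e_\beta,A]=0$.

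**Case 1: $a=0$, $b=1$.** Here $p\ne3$, so $V$ is the adjoint module. The vectors $[f,e_\alpha]=-h_\alpha$ and $[f,e_\beta]=-h_\beta$ are independent, contradicting (i).

**Case 2: $a=0$, $b\ge2$.** Here $p\ne2,3$. The vectors $Bv$ and $B^2v$ are non-zero and killed by $e_\alpha$, with $m=3$ and $m=6$ respectively. So $A^2Bv\ne0$ and $AB^2v\ne0$. This contradicts (ii) for $x=ABv$ and $y=B^2v$.

**Case 3: $a\ge2$, $b=0$.** Here $p\ne2$. The vectors $x=A^2v$ and $y=BAv$ are non-zero. Since $\lambda-\beta$ is not a weight, $e_\alpha y=aBv=0$. The components of $fx$ and $fy$ of weight $\lambda-2\alpha-\beta$ are $Bx$ and $Ay$, and
$$\begin{aligned}
e_\alpha Bx&=2(a-1)y, &\qquad e_\beta Bx&=2x,\\
e_\alpha Ay&=(a+1)y, & e_\beta Ay&=x.
\end{aligned}$$
The determinant of these coefficients is $-4\ne0$. So $Bx$ and $Ay$ are independent, contradicting (i).

**Case 4: $a,b\ge1$.** The vectors $Av$ and $Bv$ are non-zero, and
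$$\begin{aligned}
e_\alpha BAv&=a\,Bv, &\qquad e_\beta BAv&=(b+1)Av,\\
e_\alpha ABv&=(a+3)Bv, & e_\beta ABv&=b\,Av.
\end{aligned}$$
In particular, $BAv\neq0$ and $ABv\neq0$. By (i), the non-zero vectors
$$fAv=A^2v+BAv\qquad\text{and}\qquad fBv=ABv+B^2v$$
are proportional. Comparing weight components gives $A^2v=B^2v=0$, so $a=b=1$. It also shows that $BAv$ and $ABv$ are proportional. Hence the determinant $ab-(a+3)(b+1)=-7$ vanishes in $F$, so $p=7$.

Now $Bv$ and $B^2Av$ are non-zero and killed by $e_\alpha$ (note that $e_\alpha B^2Av=B^2v=0$), with $m=4$ and $m=5$ respectively. So $A^3Bv\ne0$ and $AB^2Av\ne0$. This contradicts (ii) for $x=A^2Bv$ and $y=B^2Av$.

Therefore $\lambda=\omega_1$, and $\dim V\le7$ by (F3).

### 4.4. If $u$ is regular and $\dim V\le7$, then $u$ is a single Jordan block

Since $\dim V\le7$, the non-zero weights of $V$ form one $W$-orbit of size 6. In particular $ab=0$. By (2), $\mu_0$ and $\mu_0-\alpha$ are non-zero weights. They therefore have equal length, which means that $\langle\mu_0,\alpha^\vee\rangle=1$. This number is $a$ if $a>0$, and 3 if $a=0$. Hence $\lambda=\omega_1$.

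By (F3), $V$ has a basis with weights
$$2\alpha+\beta,\quad \alpha+\beta,\quad \alpha,\quad 0,\quad -\alpha,\quad -\alpha-\beta,\quad -2\alpha-\beta,$$
where $0$ is omitted if $p=2$. In this basis $x_{-\alpha}(1)$ and $x_{-\beta}(1)$ are lower unitriangular. So the subdiagonal of $u=x_{-\alpha}(1)x_{-\beta}(1)$ is the sum of their subdiagonals.

Two consecutive weights differ by a multiple of one simple root $\gamma$, and only $x_{-\gamma}(1)$ contributes to the corresponding entry. This entry is non-zero:

- For the steps $\alpha\to0\to-\alpha$, which occur when $p\ne2$, this follows from (1).
- For every other step, the two weights form a complete $\gamma$-string of weights of $V$. Their weight spaces span a non-trivial two-dimensional $G_\gamma$-module, on which $x_{-\gamma}(1)$ acts non-trivially.

A unitriangular matrix whose subdiagonal entries are all non-zero has a single Jordan block.

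Sections 4.2–4.4 prove the Theorem for $G_2$. Together with Section 3, this completes the proof. ∎

## References

Bibliographic details are given from memory.

- **[C]** D. A. Craven, *Groups with a $p$-element acting with a single non-trivial Jordan block on a simple module in characteristic $p$*, J. Group Theory 21 (2018).
- **[MT]** G. Malle and D. Testerman, *Linear Algebraic Groups and Finite Groups of Lie Type*, Cambridge University Press, 2011.
- **[St1]** R. Steinberg, *Representations of algebraic groups*, Nagoya Math. J. 22 (1963).
- **[St2]** R. Steinberg, *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS 25 (1965).
- **[St3]** R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1968.
- **[Su1]** I. D. Suprunenko, *Irreducible representations of simple algebraic groups containing matrices with big Jordan blocks*, Proc. London Math. Soc. 71 (1995).
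- **[Su2]** I. D. Suprunenko, *Unipotent elements of nonprime order in representations of the classical algebraic groups: two big Jordan blocks*, J. Math. Sci. 199 (2014).
- **[TZ]** D. Testerman and A. E. Zalesski, *Irreducible representations of simple algebraic groups in which a unipotent element is represented by a matrix with single non-trivial Jordan block*, arXiv, January 2017; J. Group Theory 21 (2018).
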